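# Symmetry and uniformity of jeu de taquin sorting: insets and a d-complete counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer proved that the distribution matrix of modified jeu de taquin on a skew or shifted skew shape is symmetric. We refine this symmetry, for all finite posets, and use it to settle two problems of Riegler and Neumann on the constant rows of the matrix. Row-wise sorting is uniform on every inset, and we find the exact tail length at which uniformity begins. In contrast, the d-complete Cayley–Moufang poset has no uniform order.

## 1. Introduction

Let $P$ be a poset with $n$ elements, called cells. In a diagram, each cell is covered by its right and lower neighbours. A *tableau* is a linear extension of $P$, written as a word $S=S_1\cdots S_n$ in the cells. Let $f$ be the number of tableaux. For a permutation $\pi$, let $S_\pi$ be the filling with entry $\pi(i)$ in cell $S_i$.

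To *sort* a filling $T$ in the order $S$, do the following for $i=n,\dots,1$. Take the entry in $S_i$ and, as long as it exceeds the least entry in a covering cell, exchange it with that entry. This is the *slide* from $S_i$. Listing the cells by their final entries gives a tableau $\mathrm{MJ}_S(T)$. Put
$$A(S,Q)=\#\{T:\mathrm{MJ}_S(T)=Q\}.$$
The order $S$ is *uniform* if $A(S,Q)=n!/f$ for all $Q$. The *row-wise tableau* of a diagram lists the rows from top to bottom, each from left to right.

For $m\ge1$ and a partition $\lambda$ with $\ell\ge2$ rows, let $I(m,\lambda)$ be the Young diagram of $\lambda$ together with a *tail* $(1,1-m),\dots,(1,0)$ and the cell $s=(2,0)$. For $m=\ell-1$ this is an *inset*, the fourth class in Proctor's classification of d-complete posets [8]. For $\lambda=(1^\ell)$ it is a double-tailed diamond.

### Previous results

- The row-wise order is uniform on Young diagrams (Novelli, Pak and Stoyanovskii [6]) and on shifted diagrams (Fischer [2]).
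- For skew and shifted skew shapes, Fischer [1] proved that $\mathrm{MJ}_S(S_\pi)=Q$ if and only if $\mathrm{MJ}_Q(Q_{\pi^{-1}})=S$. Hence $A$ is symmetric.
- Riegler and Neumann [9] studied general posets. Their main theorem shows that sorting on $I(m,(1^\ell))$ is uniform exactly when $m\ge\ell-1$, that is, when the poset is d-complete.

Riegler and Neumann observed experimentally that the row-wise order is uniform on insets, and left the proof as an open problem. They also suggested a connection between d-completeness and the existence of a uniform order. I know of no later resolution of either problem.

### Results of this paper

**Theorem 1.** For every finite poset, $\mathrm{MJ}_S(S_\pi)=Q$ if and only if $\mathrm{MJ}_Q(Q_{\pi^{-1}})=S$. Thus $A$ is symmetric. Moreover, in the first sorting the slide from $S_i$ displaces the entry $j$ across a given cover if and only if, in the second, the slide from $Q_j$ displaces the entry $i$ across the same cover.

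**Theorem 2.** Let $P$ be a Young diagram, a shifted diagram, or $I(m,\lambda)$ with $m\ge\ell-1$. Let $C$ be a prefix of the row-wise tableau, and let $f_C$ be the number of tableaux beginning with $C$. Then for **every** order $S$,
$$\sum_{Q\text{ beginning with }C}A(S,Q)=n!\,\frac{f_C}{f}.$$

**Theorem 3.** The row-wise order on $I(m,\lambda)$ is uniform if and only if $m\ge\ell-1$.

**Theorem 4.** The 16-element Cayley–Moufang poset, which is the minuscule poset of type $E_6$ and is d-complete, has no uniform order.

The main new results are Theorems 2–4. Theorem 3 solves the inset problem and extends the criterion of [9] from one column to every $\lambda$. Theorem 4 shows that d-completeness does not imply the existence of a uniform order. When $C$ is the whole word, Theorems 1 and 2 also give the uniformity statements of [6] and [2].

Neumann's thesis [3] has a section on the matrices $A$ whose text I have not seen. I claim no priority for the bare extension of the symmetry to posets.

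## 2. Symmetry

Let $\tau_i$ act on the right on linear extensions. It swaps the letters in positions $i,i+1$ if they are incomparable, and otherwise does nothing. The $\tau_i$ are involutions, and $\tau_i\tau_j=\tau_j\tau_i$ for $|i-j|\ge2$. The next lemma is the familiar description of promotion due to Haiman and to Malvenuto and Reutenauer (see [10]), stopped after $j$ steps.

**Lemma 5.** Suppose the cells already sorted are $b_1,\dots,b_q$, in increasing order of their entries. Suppose the entry of the next cell $c$ exceeds exactly $j$ of these entries. After the slide from $c$, the cells in increasing order of entries form the word $(c\,b_1\cdots b_q)\tau_1\cdots\tau_j$. The exchanges made correspond to the factors that meet a comparable pair.

*Proof.* Compare the moving entry with the entries of $b_1,\dots,b_j$ in turn. Inductively, after $t$ comparisons the word is a linear extension $b'_1\cdots b'_t\,c_t\,b_{t+1}\cdots b_q$, and the moving entry is in $c_t$.

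If $c_t<b_{t+1}$, then $b_{t+1}$ is the cover of $c_t$ with least entry. The two entries are exchanged and the word is unchanged. Otherwise the slide never visits $b_{t+1}$, and the two letters are swapped. After $j$ comparisons no smaller entry lies above the moving one. ∎

*Proof of Theorem 1.* The slide from $S_i$ compares $\pi(i)$ with the entry $j$ exactly when $(i,j)$ lies in the Rothe diagram
$$\{(i,j): j<\pi(i),\ i<\pi^{-1}(j)\}.$$
By Lemma 5, this comparison applies $\tau_{h(i,j)}$ to the whole word, where
$$h(i,j)=i+j-1-r(i,j),\qquad r(i,j)=\#\{a\le i:\pi(a)\le j\}.$$
So $\mathrm{MJ}_S(S_\pi)=S\,W(\pi)$, where $W(\pi)$ reads the boxes by decreasing $i$, and for equal $i$ by increasing $j$.

Inverting $\pi$ transposes the diagram together with its labels $h$. The reverse of $W(\pi^{-1})$ therefore reads the same boxes by increasing $j$, and for equal $j$ by decreasing $i$. The two readings order a pair of boxes differently only if the pair is $(i,j),(i',j')$ with $i<i'$ and $j<j'$. Since $\pi(i')>j'$ and $\pi^{-1}(j')>i'$, we then have
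$$r(i',j')-r(i,j)\le(i'-i-1)+(j'-j-1).$$
Hence $h(i',j')\ge h(i,j)+2$, and the two factors commute. This proves $W(\pi^{-1})=W(\pi)^{-1}$.

Commuting distant factors does not change the pair of cells that each factor meets. Neither does running the product backwards. Lemma 5 now gives the last assertion. ∎

For a prefix $C$ of a tableau, put
$$F_C(S)=\frac1{(n-|C|)!}\sum_{Q\text{ beginning with }C}A(S,Q).$$
By symmetry, every column of $A$ has sum $n!$. Therefore
$$\frac1f\sum_S F_C(S)=\frac{n!\,f_C}{(n-|C|)!\,f}.\tag{1}$$
If $S$ is uniform, then $F_C(S)$ equals this mean.

## 3. Flat functions

We construct quantities that are conserved during sorting, whatever the order.

A *block* $(\rho;B)$ consists of an order ideal $\rho$ and a word $B=b_1\cdots b_q$ of distinct cells outside $\rho$, with $q\ge0$, such that each $\rho\cup\{b_1,\dots,b_j\}$ is an ideal. Blocks are *convex*: a cell lying between two letters of $B$ in the poset occurs between them in $B$.

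For a nonempty block $(\rho;cB)$ and $0\le j\le q$, write
$$B^{(j)}=(cB)\tau_1\cdots\tau_j=b'_1\cdots b'_j\,c_j\,b_{j+1}\cdots b_q,$$
and put $B'=b'_1\cdots b'_q$ and $\rho_j=\rho\cup\{b'_1,\dots,b'_j\}$. For a rational-valued function $G$ on blocks, define
$$\partial G(\rho;cB)=G(\rho\cup c;B)-G(\rho;B')-\sum_{j=0}^qG(\rho;B^{(j)}).$$
Call $G$ *flat* if $\partial G=0$. Call a prefix $C$ *flat* if there is a flat function $\delta_C$ with $\delta_C(\varnothing;B)=[B=C]$. Here $[\,\cdot\,]$ is $1$ or $0$ according to the truth of the statement.

### Conservation

Fix an order $S$ and let $\sigma_i=\{S_1,\dots,S_i\}$. A *marking at stage $i$* is a list of distinct cells of $P\setminus\sigma_i$, of any length $q\ge0$. Put the *marked entries* $1,\dots,q$ in these cells, put larger entries in the rest of $P\setminus\sigma_i$, and sort $P\setminus\sigma_i$. The cells now holding $1,\dots,q$ form a block $(\sigma_i;B)$.

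By Lemma 5, $B$ does not depend on the larger entries (compare the invariance lemma in [4, 5]). Let $\mathcal B_i$ be the multiset of these words $B$, one for each marking.

**Lemma 6.** If $G(\varnothing;B)=[B=C]$ for all $B$, then
$$F_C(S)=G(P;\varnothing)-\sum_{i=1}^n\sum_{B\in\mathcal B_i}\partial G(\sigma_{i-1};S_iB).$$
In particular, if $C$ is flat, then $F_C$ is constant and equals the mean (1).

*Proof.* A marking at stage $i$ with word $B$ extends to stage $i-1$ in $q+2$ ways. Leaving $S_i$ unmarked gives $B'$. Inserting $S_i$ in position $j+1$ of the list gives $B^{(j)}$. Thus
$$\sum_{B\in\mathcal B_i}G(\sigma_i;B)-\sum_{B\in\mathcal B_{i-1}}G(\sigma_{i-1};B)=\sum_{B\in\mathcal B_i}\partial G(\sigma_{i-1};S_iB).$$
Sum over $i$, and note that $C$ has multiplicity $F_C(S)$ in $\mathcal B_0$. ∎

### A Leibniz rule

Functions on blocks form an associative algebra under concatenation:
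$$(GH)(\rho;B)=\sum_{B=B_1B_2}G(\rho;B_1)\,H(\rho\cup B_1;B_2).$$
Its unit is the indicator of the empty blocks. Functions $D$ on nonempty blocks form a bimodule over this algebra:
$$(GD)(\rho;cB)=\sum_{j=0}^q G(\rho;b'_{\le j})\,D(\rho_j;c_j\,b_{>j}),$$
$$(DG)(\rho;cB)=\sum_{j=0}^q D(\rho;c\,b_{\le j})\,G(\rho_j\cup c_j;b_{>j}).$$
The bimodule axioms hold because a slide stopped after $j$ steps can be resumed from $c_j$.

**Lemma 7.** $\partial(GH)=(\partial G)H+G(\partial H)$.

*Proof.* The $j$-th term of $(\partial G)H$ is
$$\Big(G(\rho\cup c;b_{\le j})-G(\rho;b'_{\le j})-\sum_{i\le j}G(\rho;B^{(i)}_{\le j+1})\Big)H(\rho_j\cup c_j;b_{>j}).$$
The $j$-th term of $G(\partial H)$ is
$$G(\rho;b'_{\le j})\Big(H(\rho_j\cup c_j;b_{>j})-H(\rho_j;b'_{>j})-\sum_{i\ge j}H(\rho_j;B^{(i)}_{>j})\Big).$$
The second summand of the first expression cancels the first summand of the second. The remaining terms run once through all splittings of $B$, of $B'$, and of each $B^{(i)}$. ∎

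**Lemma 8.** If $C$ is flat in $P$ and $C_1$ is flat in $P\setminus C$, then $CC_1$ is flat in $P$.

*Proof.* By flatness and induction on $|\rho|$, we have $\delta_C(\rho;B)=0$ unless $C\subseteq\rho\cup B$. Define $H(\rho;B)=\delta_{C_1}(\rho\setminus C;B)$ if $\rho\supseteq C$, and $H(\rho;B)=0$ otherwise. Then $\partial H$ vanishes over ideals containing $C$, so $\partial(\delta_CH)=\delta_C\,\partial H=0$. Also $(\delta_CH)(\varnothing;B)=[B=CC_1]$. ∎

### Basic functions

For $K\subseteq P$, define $X_K(\rho;\varnothing)=|\rho\cap K|$ and $X_K(\rho;b)=[b\in K]$, with $X_K=0$ on longer blocks. For a cover $c\lessdot b$, let $e_{cb}$ be the bimodule element indicating the blocks with word $cb$. Directly from the definition,
$$\partial X_K=\sum_{c\lessdot b}\big([b\in K]-[c\in K]\big)\,e_{cb}.\tag{2}$$
So $X=X_P$ is flat, and so is $\Omega_r=X(X-1)\cdots(X-r+1)$. Induction on $r$ gives
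$$\Omega_r(\rho;B)=\binom r{|B|}\,|\rho|^{\underline{r-|B|}}\quad\text{for }|B|\le r,\tag{3}$$
where the underline denotes a falling factorial. On longer blocks $\Omega_r$ is zero. In particular $\Omega_r(\varnothing;B)=[\,|B|=r\,]$, and $\Omega_r(\rho;B)=0$ if $|\rho|+|B|<r$.

## 4. Young diagrams and shifted diagrams

Below, $u$ is a central indeterminate, and $\partial$ acts on coefficients.

**Proposition 9.** In a Young diagram, every initial segment of the first row or of the first column is flat.

*Proof.* Let $\lambda$ have $\ell$ rows. Put $R_i=X_{\text{row }i}-i$ and $p_r=(u+r+1)\cdots(u+\ell)$. Define $E_0=1,E_1,\dots,E_\ell$ by
$$E(u)=(u-R_1)\cdots(u-R_\ell)=\sum_{r=0}^\ell(-1)^rp_rE_r.\tag{4}$$
This is modelled on the generating function of the elementary shifted symmetric functions [7].

Let $e_i$ be the sum of the $e_{cb}$ over the covers from row $i$ to row $i+1$, with $e_0=e_\ell=0$. By (2), $\partial R_i=e_{i-1}-e_i$. We claim that
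$$R_ie_i=e_iR_{i+1}.\tag{5}$$
On a block with word $(i,j)(i+1,j)$, both sides equal $j-i-1$. Any other contribution to the left side requires a block with word $(i,j-1)(i,j)(i+1,j)$. Any other contribution to the right side requires $(i,j)(i+1,j)(i+1,j+1)$. Neither word is convex, so (5) holds.

By (5), the two terms containing $e_i$ in the Leibniz expansion of $\partial E(u)$ cancel. Hence each $E_r$ is flat.

Over $\rho=\varnothing$, a word with strictly increasing rows must be $(1,1)\cdots(r,1)$, and $E(u)$ takes the value $(-1)^rp_r$ on it. So $E_r(\varnothing;\cdot)$ is the indicator of this column segment. Transposition gives the result for rows. ∎

**Proposition 10.** In a shifted diagram, every initial segment of the first row is flat.

*Proof.* The cells are pairs $(i,j)$ with $1\le i\le j\le L$, where $L$ is the length of row 1. For $0\le p\le L$, let $K_p$ be the union of column $p$ and row $p+1$. This is a chain. Put $Z_p=u+X_{K_p}-p$.

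Let $e_p$ be the sum of the $e_{cb}$ over the covers from column $p$ to column $p+1$ and from row $p+1$ to row $p+2$. Then $\partial Z_p=e_{p-1}-e_p$, with $e_{-1}=e_L=0$. Let $t_i$ indicate the blocks with word $(i,i)(i,i+1)(i+1,i+1)$, so $t_0=t_L=0$. We claim that
$$Z_pe_p-e_pZ_{p+1}=t_{p+1}-t_p,\qquad Z_{i-1}t_i=t_iZ_{i+1}.\tag{6}$$

On the word $(i,p)(i,p+1)$, both $Z_pe_p$ and $e_pZ_{p+1}$ equal $u+i-p-1$. On $(p+1,j)(p+2,j)$, both equal $u+j-p-1$.

A three-letter contribution to $Z_pe_p$ puts the predecessor of $c$ in $K_p$ just before the cover $cb$. Convexity allows only the word of $t_{p+1}$. A three-letter contribution to $e_pZ_{p+1}$ puts the successor of $b$ in $K_{p+1}$ just after $cb$. Convexity allows only the word of $t_p$. This proves the first identity.

Both sides of the second identity equal $u\,t_i$, because convexity forbids prefixing $(i-1,i-1)$ or appending $(i+2,i+2)$.

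By Lemma 7 and (6),
$$\partial(Z_0\cdots Z_L)=\sum_{i=1}^{L-1}Z_0\cdots Z_{i-2}\,(t_iZ_{i+1}-Z_{i-1}t_i)\,Z_{i+2}\cdots Z_L=0.$$

Now evaluate $Z_0\cdots Z_L$ over $\rho=\varnothing$. Successive letters must come from chains $K_p$ with strictly increasing $p$. The available indices for $(1,1),(1,2),(2,2)$ are $\{0,1\},\{0,2\},\{1,2\}$, so $(2,2)$ cannot occur. Only segments of the first row remain.

On the segment of length $r$, the value is a polynomial in $u$ of degree exactly $L+1-r$. These polynomials are linearly independent. So a linear combination of the coefficients of $Z_0\cdots Z_L$ isolates any one segment. ∎

Removing the first row of a Young or shifted diagram leaves a diagram of the same kind. By Lemma 8, every prefix of the row-wise tableau is flat. Lemma 6 now proves Theorem 2 for these two families.

## 5. Insets

Let $P=I(m,\lambda)$ and $k=m+1$. For now, $m\ge1$ is arbitrary. Let $C_r$ be the tail followed by $(1,1)\cdots(1,r)$, and let $C^*=C_0\,s$.

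For $2\le r\le\ell$, let $\beta_r$ indicate the blocks with word $s\,(2,1)\cdots(r,1)$. For all other $r$, put $\beta_r=0$.

Define $R_i$ and $E_r$ on $P$ as in (4), using only the cells **of $\lambda$** in row $i$. Put $E_r=0$ for $r>\ell$, and set
$$\Theta=\sum_{r=0}^k(-1)^r\,\Omega_{k-r}E_r.$$

**Proposition 11.** We have $\Theta(\varnothing;B)=[B=C^*]$ and
$$\partial\Theta=(-1)^k\beta_{k+1}.\tag{7}$$

*Proof.* Over $\rho=\varnothing$, the term $\Omega_k$ indicates the two words of length $k$, namely $C_1$ and $C^*$. The term $\Omega_mE_1$ indicates $C_1$. For $r\ge2$, the factor $\Omega_{k-r}$ supplies only part of the tail, whereas $E_r$ must then begin with $(1,1)$. These terms vanish, which proves the first assertion.

Let $\alpha=e_{(1,0),(1,1)}$. Compared with Proposition 9, $\partial R_1$ has the extra term $\alpha$, and $\partial R_2$ has the extra term $\beta_2$. Relation (5), for the covers inside $\lambda$, is unchanged. Hence
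$$\partial E(u)=-\alpha\,(u-R_2)\cdots(u-R_\ell)-(u-R_1)\,\beta_2\,(u-R_3)\cdots(u-R_\ell).$$

Just after the word $(1,0)(1,1)$, the cell $s$ is absent. So no cell of $\lambda$ below row 1 is present or can be appended, and the first term is $-p_1\alpha$.

After the word $s\,(2,1)$, the factors $u-R_3,\dots,u-R_\ell$ can append only a word $(3,1)\cdots(r,1)$. Thus
$$\beta_2\,(u-R_3)\cdots(u-R_\ell)=\sum_{r=2}^\ell(-1)^rp_r\beta_r.$$
Use $(u-R_1)p_r=p_{r-1}-(R_1+r)p_r$ and compare coefficients in (4). For all $r\ge0$ this gives
$$\partial E_r=[r=1]\,\alpha+\beta_{r+1}+(R_1+r)\beta_r.\tag{8}$$

We need two more identities:
$$\Omega_m\alpha=0,\qquad R_1\beta_r=(X-k)\beta_r.\tag{9}$$
The first follows from (3), since the ideal under a word $(1,0)(1,1)$ has $m-1$ cells.

For the second, note that $X-k-R_1=X_K-m$, where $K$ is the complement in $P$ of the first row of $\lambda$. The ideal under a word beginning with $s\,(2,1)$ is $C_j$ for some $j\ge1$. It has exactly $m$ cells in $K$, and its only maximal cell is outside $K$. So $(X_K-m)\beta_r=0$.

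Finally, $\Omega_{k-r}(X-k+r)=\Omega_{k-r+1}$. Equations (8) and (9) give the telescoping sum
$$\partial\Theta=\sum_{r=0}^k(-1)^r\big(\Omega_{k-r}\beta_{r+1}+\Omega_{k-r+1}\beta_r\big)=(-1)^k\beta_{k+1}.\qquad∎$$

### The case $m\ge\ell-1$

Here $\beta_{k+1}=0$, so $C^*$ is flat. Since $P\setminus C^*=\lambda$, Lemma 8 and Proposition 9 show that
$$C^*_r=C^*\,(1,1)\cdots(1,r)$$
is flat for $0\le r\le\lambda_1$.

We show by induction that each $C_r$ is flat. For $C_0$, use $\Omega_m$. Suppose $\delta=\delta_{C_r}$ exists and $r<\lambda_1$. Flatness gives
$$(X\delta)(\varnothing;cB)=\delta(\{c\};B)=[B'=C_r]+\sum_j[B^{(j)}=C_r].$$
The chain $C_r$ is fixed by every $\tau_i$, so the last sum is $(m+r)[cB=C_r]$.

The condition $B'=C_r$ says that $cB=(C_r\,x)\tau_{m+r}\cdots\tau_1$ for a cell $x$ that can be added to $C_r$. The choice $x=(1,r+1)$ gives $C_{r+1}$. The only other choice, $x=s$, gives $C^*_r$. So we may take
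$$\delta_{C_{r+1}}=(X-m-r)\,\delta_{C_r}-\delta_{C^*_r},$$
which is flat by Lemma 7.

After the first row is removed, $s$ is the unique minimal cell. The one-letter word $s$ is flat there, by means of $X$. Removing $s$ leaves a Young diagram. By Lemma 8, every prefix of the row-wise tableau is flat. Lemma 6 completes the proof of Theorem 2.

Now let $C$ be the whole row-wise tableau. Theorems 1 and 2 give $A(C,S)=A(S,C)=n!/f$ for every $S$. This is the "if" part of Theorem 3.

### The case $m<\ell-1$

For an order $S$ with $S_i=s$, let $\nu(S)$ be the multiplicity in $\mathcal B_i$ of the word $V=(2,1)\cdots(k+1,1)$. Lemma 6 and (7) give
$$F_{C^*}(S)=\Theta(P;\varnothing)-(-1)^k\nu(S).\tag{10}$$

Let $\lambda^-$ be $\lambda$ without its first row. By Proposition 9, $V$ is flat in $\lambda^-$. So the number $\nu^*$ of markings of $\lambda^-$ that sort to $V$ does not depend on the order. It is positive by (1). For the row-wise order on $P$ we have $\nu(S)=\nu^*$.

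We claim that $\nu(S)\le\nu^*$ for every $S$. The cells sorted before $s$ are those of $\lambda^-$ and some cells of row 1. A marked entry leaves row 1 only by an exchange with a smaller entry, which is also marked and enters row 1. Since $V$ avoids row 1, a marking counted by $\nu(S)$ never has a marked entry in row 1.

The entries displaced by a slide increase along its path. If the slide starts in row 1, the first of them lands in row 1. So these slides displace no marked entry. The marking therefore lies in $\lambda^-$, and it also gives $V$ when $\lambda^-$ alone is sorted in the induced order. This proves the claim.

If $S$ begins with $C^*$, then $\nu(S)=0$, since a nonempty block over $C^*$ begins with $(1,1)$. The mean of $\nu$ is thus strictly less than $\nu^*$. By (10), the value of $F_{C^*}$ at the row-wise order differs from the mean (1). That order is not uniform, which proves Theorem 3. ∎

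## 6. The Cayley–Moufang poset

Notation in this section is local. The poset is the following diagram.
$$\begin{array}{cccccccc}
t_1&t_2&t_3&a&b\\
&&s&z&c\\
&&&d&e&f\\
&&&g&h&i&j&k
\end{array}$$
All words below end in $ijk$, which we suppress. Put
$$Q=t_1t_2t_3\,sazdbgcefh,\qquad Q'=t_1t_2t_3\,sazdbgcehf.$$
We show that $A(Q,S)\ne A(Q',S)$ for each of the 78 tableaux $S$. Theorem 1 then gives $A(S,Q)\ne A(S,Q')$, so no $S$ is uniform. The symmetry thus reduces Theorem 4 to the computation of one vector.

Write a row of $A$ as a formal sum of words. By Lemma 5, sorting one more cell prefixes that cell to each word and then applies
$$\Sigma=1+\tau_1+\tau_1\tau_2+\cdots,$$
with one term for each letter, counting $ijk$.

### The operator $\Sigma$ in coordinates

Let $o$ be the list $(gefh,\ gehf,\ egfh,\ eghf,\ efgh)$. For $x\in\mathbb Z^2$ and $y\in\mathbb Z^5$, put
$$\begin{aligned}
Gx&=(x_1,\ x_2,\ x_1+4x_2,\ 2x_2,\ 5x_1),\\
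Jy&=(3y_1+4y_2,\ 4y_1+3y_2;\ y_1+2y_3+4y_4,\ y_2+4y_3+2y_4,\ 2y_3+y_5,\ 2y_4+4y_5,\ 3y_5),\\
Ky&=(2y_1+2y_3+4y_4,\ 2y_2+4y_3+2y_4,\ y_1+4y_2+2y_3+y_5,\ 2y_2+2y_4+4y_5,\ 5y_1+3y_5).
\end{aligned}$$

The three formulas below are read off by applying $\Sigma$ to each basis word. For example,
$$dgcefh\mapsto2\,dgcefh+dcgefh+dcegfh+5\,dcefgh.$$

**The 12 words on $c,d,e,f,g,h$.** Use coordinates $(x;y;w)$ for the basis $(dgcefh,\ dgcehf;\ dc\,o;\ cd\,o)$. Then $\Sigma$ is
$$N(x;y;w)=\big((2x;\,y+Gx)+Jw;\ w+Ky\big).$$

**The 33 words that also contain $b,z$.** Use coordinates $(Z,D,F,H)$, as follows.

- $Z$ and $D$ refer to the 12 words above, prefixed by $bz$ and by $zb$ respectively.
- $F$ refers to $zdb\,(gcefh,\ gcehf;\ c\,o)$.
- $H$ refers to $zdgb\,(cefh,\ cehf)$.

With $Z=(x;y;w)$, the operator $\Sigma$ is
$$\begin{aligned}
L(Z,D,F,H)=\big(\,&Z+D+ND,\quad D+((x;y)+Jw;\,2w)+N(F;0),\\
&2F+(x;y)+Jy+(H;GH),\quad 3H+4(x_1+x_2)(1,1)\,\big).
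\end{aligned}$$

**The 78 words that also contain $a,s$.** Use coordinates $(V,X,Y)$. Here $V$ refers to the 12 words prefixed by $absz$. The parts $X$ and $Y$ refer to the 33 words prefixed by $as$ and by $sa$. With $Y=(Z,D,F,H)$, the operator $\Sigma$ is
$$M(V,X,Y)=\big(2V+(2+N)Z,\ \ X+Y+L(V,D,F,H),\ \ X+Y+LX\big).$$

### The difference of the rows $Q$ and $Q'$

After sorting $k,j,i,h,f$ in the two orders, the difference is $-72(fh-hf)$. Sorting $e$ and then $c$ gives $-144(cefh-cehf)$.

Sorting $g$ gives $-144\,(1,-1;1,-1,-3,-2,5)$ in the basis $(gcefh,\ gcehf;\ c\,o)$. Sorting $b$ gives $-288\,p$ in the basis $bc\,o$, where
$$p=(-6,-9,-2,7,10),\qquad Kp=(12,-12,-36,36,0).$$
Sorting $d$ and prefixing $z$ gives $-288\,\big(0,(0;p;Kp),(0;p),0\big)$.

The slides from $z$ and $a$ apply $L$ and $L+1$. The result is $-576\,(W,W,\Phi,0)$, with $W$ and $\Phi$ as in the table below.

The slides from $s,t_3,t_2,t_1$ apply $M,\ M+1,\ M+2,\ M+3$. Starting from $\big(0,0,(W,W,\Phi,0)\big)$, they give in turn

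1. $\big(V_0,\ (V_0,D_0,3\Phi,0),\ (W,W,\Phi,0)\big)$,
2. $\big(4V_0,\ (4V_0,D_1,F_1,0),\ (Z_1',D_1',F_1',0)\big)$,
3. $12\big(V_2,\ (Z_2,D_2,F_2,0),\ (Z_2,D_2,F_2,0)\big)$,
4. $12\big(V_3,\ (Z_3,D_3,F_3,H_3),\ (Z_3',D_3',F_3',H_3')\big)$.

| Vector | $x$ | $y$ | $w$ |
|---|---|---|---|
| $W$ | −24, 24 | 144, −204, −152, 172, 40 | 72, −72, −216, 216, 0 |
| $\Phi$ | −102, −3 | 150, −195, −110, 190, 70 | |
| $V_0$ | −168, 168 | 912, −1092, −816, 996, 0 | 888, −888, −1584, 744, 840 |
| $D_0$ | −252, 42 | 336, −606, −528, 528, −360 | 984, −594, −1212, 702, 960 |
| $D_1$ | −1812, 1182 | 2616, −8646, −4728, 7428, 1440 | 4728, −3558, −6804, 3594, 4560 |
| $F_1$ | −2718, 513 | 5526, −5211, −3438, 4698, 630 | |
| $Z_1'$ | −564, 2664 | 3900, −7800, −4540, 8720, 980 | 5616, −5376, −9528, 1728, 4200 |
| $D_1'$ | −2220, 1170 | 2712, −9042, −5176, 7796, 560 | 6408, −4458, −8364, 4134, 6480 |
| $F_1'$ | −2922, 507 | 5826, −5601, −3658, 5078, 770 | |
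| $V_2$ | −800, 1640 | 1600, −6520, −2620, 5640, 1060 | 5388, −3888, −7444, 1904, 4040 |
| $Z_2$ | −710, 1760 | 2326, −5986, −2978, 6398, 870 | 4908, −4308, −7904, 1804, 3820 |
| $D_2$ | −1662, 927 | 1884, −6369, −3472, 5612, 140 | 4896, −3531, −6078, 2253, 5400 |
| $F_2$ | −2010, 435 | 4230, −3855, −2590, 3440, 350 | |
| $V_3$ | −9348, 21948 | 10584, −81114, −27692, 69802, 15820 | 65952, −43452, −87636, 19236, 45900 |
| $Z_3$ | −8772, 22212 | 17088, −71598, −29164, 76814, 13580 | 58992, −47892, −89516, 14476, 43780 |
| $D_3$ | −14180, 17960 | 13240, −78010, −37160, 63590, 4320 | 57192, −40152, −67376, 17896, 62680 |
| $F_3$ | −36150, −8475 | 50130, −39225, −24930, 45240, 6690 | |
| $H_3$ | 3360, 3360 | | |
| $Z_3'$ | −8682, 22332 | 17814, −71064, −29522, 77572, 13390 | 58512, −48312, −89976, 14376, 43560 |
| $D_3'$ | −17210, 14900 | 12166, −79936, −38658, 63268, 3470 | 56232, −40992, −68296, 17696, 62240 |
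| $F_3'$ | −31746, −3849 | 53898, −38073, −26194, 46754, 5930 | |
| $H_3'$ | 4200, 4200 | | |

The last nine rows, multiplied by $-576\cdot12$, are the 78 numbers $A(Q,S)-A(Q',S)$. They sum to zero, as they must, and none of them is zero. This proves Theorem 4. ∎

It remains open to determine exactly which d-complete posets have a uniform order.

## References

1. I. Fischer, *A symmetry theorem on a modified jeu de taquin*, arXiv:math/0112263.
2. I. Fischer, *A bijective proof of the hook-length formula for shifted standard tableaux*, arXiv:math/0112261.
3. C. Neumann, *Topics in enumeration and the theory of digraphs*, dissertation, Universität Wien, 2014.
4. C. Neumann and R. Sulzgruber, *A complexity theorem for the Novelli–Pak–Stoyanovskii algorithm*, arXiv:1306.5134.
5. R. Sulzgruber, *Symmetry properties of the Novelli–Pak–Stoyanovskii algorithm*, arXiv:1403.5135.
6. J.-C. Novelli, I. Pak and A. V. Stoyanovskii, *A direct bijective proof of the hook-length formula*, Discrete Math. Theor. Comput. Sci. 1 (1997), 53–67.
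7. A. Okounkov and G. Olshanski, *Shifted Schur functions*, St. Petersburg Math. J. 9 (1998), 239–300.
8. R. A. Proctor, *Dynkin diagram classification of λ-minuscule Bruhat lattices and of d-complete posets*, J. Algebraic Combin. 9 (1999), 61–94.
9. L. Riegler and C. Neumann, *Playing jeu de taquin on d-complete posets*, Sém. Lothar. Combin. 74 (2016), B74d; arXiv:1401.3619.
10. R. P. Stanley, *Promotion and evacuation*, Electron. J. Combin. 16(2) (2009), R9; arXiv:0806.4717.
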